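\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{ON THE REALIZATION OF NONHOLONOMIC CONSTRAINTS\\ BY SMALL POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Two ways of justifying the equations of a constrained system have taken
shape in mechanics. In the first, the constraint is replaced by a potential
field, and one never leaves Hamiltonian dynamics. In the second, it is
replaced by strong friction. The first way has traditionally been reserved
for holonomic constraints and the second for nonholonomic ones. We show that
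nonholonomic constraints can also be realized by potential fields. No
coordinates need be added, the kinetic energy is left unchanged, and the
potentials can be taken uniformly small.

Historically, the question arose in the exchange between H.\,Hertz and
H.\,Poincar\'e, recounted in the essay of A.\,V.\,Borisov and
I.\,S.\,Mamaev~\cite{BM}. Having seen that a rolling sphere violates the
principle of least action, Hertz concluded that such constraints are absent
from Nature: there is always a little sliding, and sliding is irreversible.
Poincar\'e objected that pure rolling conserves energy and can be produced
with great accuracy. The essay also recalls a dynamical obstacle to a
Hamiltonian description, pointed out by V.\,V.\,Kozlov~\cite{K85}: a
nonholonomic system need not have an invariant measure.

Let the configuration space $Q$ be an $n$-dimensional manifold, $T=\frac12|\dot
q|^2$ the kinetic energy and $V(q)$ the potential energy. The constraints are
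locally of the form
\begin{equation}\label{con}
\sum_k a_{ik}(q)\dot q_k=0,\qquad i=1,\dots,m .
\end{equation}
They define a distribution $D\subset TQ$ of codimension $m\ge1$ and rank
$n-m\ge2$ (a distribution of rank one is always integrable). All data are of
class $C^\infty$. In terms of the Levi-Civita connection of the kinetic
metric, the equations with undetermined multipliers read
\begin{equation}\label{nh}
\nabla_t\dot q+\grad V=R,\qquad \dot q\in D,\qquad R\in D^\perp ,
\end{equation}
and the reaction $R$ is a smooth function on $D$. We compare them with the
equations of an unconstrained system with the Lagrangian $T-V-U$,
\begin{equation}\label{ham}
\nabla_t\dot q+\grad V=-\grad U .
\end{equation}
Solutions of \eqref{ham} with $U=0$ will be called \emph{free motions}.

For holonomic constraints, the passage from \eqref{ham} to \eqref{nh} is due to
H.\,Rubin and P.\,Ungar~\cite{RU} and F.\,Takens~\cite{Ta}. They also found
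the extra force that appears when the initial velocity violates the constraint.
For nonintegrable constraints, C.\,Carath\'eodory~\cite{Ca} raised the question
of realization by viscous friction. The corresponding limit theorem was proved
by V.\,N.\,Brendelev~\cite{Br} and A.\,V.\,Karapetyan~\cite{Ka}, and sharpened
by J.\,Eldering~\cite{El}. Kozlov's conservative realization by added
masses~\cite{K83} leads to the vakonomic equations instead of~\eqref{nh}.

Closer to our aim are the piecewise holonomic systems of A.\,Ruina~\cite{Ru}
and of M.\,J.\,Coleman and P.\,Holmes~\cite{CH}, but these lose energy when
the contact switches. A.\,M.\,Bloch and A.\,G.\,Rojo~\cite{BR} couple the
Chaplygin sleigh to a field with infinitely many degrees of freedom.
T.\,Chumley, S.\,Cook, C.\,Cox and R.\,Feres~\cite{CCCF} obtain rolling in
cylinders from bounces that already obey a no-slip law. Recently
E.\,A.\,Jagla, Bloch and Rojo~\cite{JBR} described as open the general
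question of whether a nonholonomic constraint is a limit of holonomic
Lagrangian systems. The following theorem answers it for the
constraints~\eqref{con}.

\begin{theorem}\label{t1}
For every system \eqref{nh} there are smooth compactly supported functions
$U_j\ge0$ on $Q$, with
\[
\max U_j\to0,\qquad \operatorname{vol}(\operatorname{supp}U_j)\to0 ,
\]
that have the following property. For almost every initial condition $x\in
D$, the solution $q_j(t;x)$ of \eqref{ham} with $U=U_j$ converges, together
with its velocity, to the solution of \eqref{nh} with the same initial
condition. The convergence is uniform on each compact time interval on which
the latter solution exists.
\end{theorem}

Here ``almost every'' refers to Lebesgue measure on the manifold $D$ itself.
No invariant measure is assumed, so the theorem covers the Chaplygin sleigh
and the Celtic stone.

To describe the other initial velocities, let $P$ be the orthogonal projection
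onto $D$ and write
\[
v=u+w,\qquad u=Pv,\qquad W=\tfrac12|w|^2 .
\]
For $w\in D^\perp_q$ put $B(v,w)=P\nabla_v\widetilde w$, where $\widetilde w$
is any section of $D^\perp$ extending $w$. This is a tensor. Its trace
$H=\sum_\alpha B(e_\alpha,e_\alpha)$ over an orthonormal basis of $D^\perp$ is
the mean curvature vector of $D^\perp$. Consider on $D\times\R$ the system
\begin{equation}\label{lim}
\dot q=u,\qquad P\nabla_tu=-P\grad V-\frac{2W}{m}\,H,\qquad
\dot W=\frac{2W}{m}\,\la H,u\ra .
\end{equation}
It conserves $\frac12|u|^2+W+V$, and on the invariant manifold $W=0$ it
coincides with~\eqref{nh}. The next result is an analogue of the
Rubin--Ungar theorem for nonintegrable constraints.

\begin{theorem}\label{t2}
There are smooth compactly supported functions $U_j\ge0$, no longer small but
with $\operatorname{vol}(\operatorname{supp}U_j)\to0$, such that for almost
every $x=(q_0,v_0)\in TQ$ the pair $(q_j,P\dot q_j)$ converges to the
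components $(q,u)$ of the solution of \eqref{lim} with the initial data
$(q_0,\,Pv_0,\,\frac12|v_0-Pv_0|^2)$. The convergence is uniform on each compact
time interval on which that solution exists.
\end{theorem}

Finally, the exceptional set in Theorem~\ref{t1} cannot in general be removed,
whatever construction is used.

\begin{theorem}\label{t3}
Let $D^\perp$ be integrable, which is always so for $m=1$. Let $U_j$ be any
smooth functions tending to zero uniformly on compact sets. Then the initial
conditions $x\in D$ with $R(x)\ne0$ for which $q_j(t;x)$ converges to the
solution of \eqref{nh} on some interval $[0,\tau]$, $\tau>0$, form a set of the
first Baire category.
\end{theorem}

The idea of the construction is to scatter over $Q$ many small two-sided
mirrors, nearly tangent to $D$. An elastic reflection preserves the energy,
and its impulse is nearly orthogonal to $D$, as d'Alembert's principle
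requires. The mirrors are disjoint from each other along a typical trajectory,
so they need not fit together into integral manifolds. We first study a
process with random reflections (Lemmas~\ref{l1} and~\ref{l2}). We then
reproduce it by fixed mirrors (Lemma~\ref{l3}) and replace the mirrors by
potential barriers (Lemma~\ref{l4}).

Several of the tools are classical. Lemma~\ref{l1} uses the method of perturbed
test functions~\cite{PSV}, Lemma~\ref{l3} adapts G.\,Gallavotti's treatment of
the Lorentz gas~\cite{Ga} (see also~\cite{Sp}), and Lemma~\ref{l4} is the usual
approximation of a wall by a steep potential~\cite{KT}. In a force field,
repeated collisions with one obstacle can invalidate Gallavotti's
argument~\cite{DR}. We exclude them by tilting the mirrors slightly at random.

\bigskip

We begin with the random reflections. Take a large $\lambda$ and put
$\sigma=\lambda^{-3/4}\le\frac12$, so that
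\begin{equation}\label{scal}
\lambda\sigma\to\infty,\qquad\lambda\sigma^2\to0\qquad(\lambda\to\infty).
\end{equation}
Let $\nu_0$ be uniformly distributed on the unit sphere of $D_q^\perp$. Let
$\zeta\in T_qQ$ be independent of $\nu_0$, with a fixed smooth rotation-invariant
density supported in the unit ball. Denote by $\pi_q$ the law of
\[
\nu=\frac{\nu_0+\sigma\zeta}{|\nu_0+\sigma\zeta|}.
\]
It has a density on the unit sphere of $T_qQ$ that is continuous in
$(q,\nu)$, and $|\nu-\nu_0|\le2\sigma$. Write $S_\nu v=v-2\la v,\nu\ra\nu$, and
fix a smooth compactly supported function $\psi\colon Q\to[0,1]$.

The \emph{random path} starts at $x$, moves freely, and undergoes reflections
$v\mapsto S_\nu v$ at the rate $\lambda\psi(q)|\la v,\nu\ra|\,\pi_q(d\nu)$. If $X$
is the vector field of free motion, its generator is
\[
\mathcal A=X+\lambda\psi K_\sigma,\qquad
K_\sigma\Phi(q,v)=\E\Bigl[|\la v,\nu\ra|\bigl(\Phi(q,S_\nu v)-\Phi(q,v)\bigr)\Bigr].
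\]
The energy $h=\frac12|v|^2+V$ is conserved.

Put $Y(q,v)=(q,u,W)$, and let $\bar Y=(\bar q,\bar u,\bar W)$ be the solution
of \eqref{lim} with $\bar Y(0)=Y(x)$. Call the pair $(x,\tau)$, $\tau>0$,
\emph{admissible} if $\bar Y$ exists on $[0,\tau]$ and $V(\bar q(t))<h$ there.

In Lemmas~\ref{l1} and~\ref{l2} we fix an admissible pair and assume that
$\psi=1$ near $\bar q([0,\tau])$. Choose a compact neighbourhood $N$ of this
curve on which $\psi=1$ and $V<h$. Let $\theta$ be the first time the random
path reaches $\partial N$. Up to that time its state lies in the compact set
\[
\mathcal E=\{(q,v):\ q\in N,\ \tfrac12|v|^2+V(q)=h\},
\]
on which the speed is bounded away from zero. Estimates below are uniform
on~$\mathcal E$.

\begin{lemma}[averaging]\label{l1}
As $\lambda\to\infty$, we have $\Prob(\theta\le\tau)\to0$, and $Y(q(t),\dot
q(t))$ tends to $\bar Y(t)$ in probability, uniformly on $[0,\tau]$.
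\end{lemma}

\begin{proof}
Along a free motion, $P\nabla_tw=B(v,w)$ and $\la w,\nabla_tu\ra=-\la
B(v,w),u\ra$. Hence
\begin{equation}\label{free}
\dot q=u+w,\quad P\nabla_tu=-P\grad V-B(u+w,w),\quad
\dot W=-\la\grad V,w\ra+\la B(u+w,w),u\ra .
\end{equation}
Let $w^{(2)}=w\otimes w-\frac1m|w|^2\sum_\alpha e_\alpha\otimes e_\alpha$. Then
$B(w,w)=\frac{2W}mH+B[w^{(2)}]$. Let $Z$ be the vector field \eqref{lim}, $F$ a
smooth function on $D\times\R$, and $\Phi=F\circ Y$. By \eqref{free},
\begin{equation}\label{split}
X\Phi=(ZF)\circ Y+A_1[w]+A_2[w^{(2)}],
\end{equation}
where $A_1$ and $A_2$ are linear forms whose coefficients depend smoothly
on~$Y$.

The operator $K_0$, obtained by putting $\nu=\nu_0$, involves only reflections
that preserve $Y$. So $K_0\Phi=0$, and $K_0$ commutes with multiplication by
functions of $Y$. Moreover,
\begin{equation}\label{eig}
K_0w=-\kappa_1|w|\,w,\qquad K_0w^{(2)}=-\kappa_2|w|\,w^{(2)} .
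\end{equation}
Indeed, the left-hand sides are a vector and a traceless symmetric tensor
invariant under the stabilizer of $w$ in $O(m)$, so they are proportional to
$w$ and $w^{(2)}$. Let $s$ be one coordinate of $\nu_0$. Taking components
along $w$ gives
\[
\kappa_1=2\,\E|s|^3>0,\qquad
\kappa_2=\frac{4m}{m-1}\,\E\bigl[|s|^3(1-s^2)\bigr]>0\quad(m\ge2).
\]
For $m=1$ we have $w^{(2)}=0$, and we put $\kappa_2=1$.

Next, for every smooth function $\Psi$ on $TQ$,
\begin{equation}\label{sig}
K_\sigma\Psi=K_0\Psi+O(\sigma^2).
\end{equation}
To see this, fix $\nu_0$ and $\zeta$. The expression under the expectation sign
is $\la v,\nu\ra|\la v,\nu\ra|$ times a smooth function, so its derivative in
$\sigma$ is uniformly Lipschitz for $|\sigma|\le\frac12$. The symmetry
$\zeta\mapsto-\zeta$ cancels the term linear in $\sigma$.

For $\delta>0$ introduce the smooth function
\[
\Xi=\frac{\kappa_1^{-1}A_1[w]+\kappa_2^{-1}A_2[w^{(2)}]}{\sqrt{|w|^2+\delta^2}} .
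\]
Since $|w|\bigl(1-|w|/\sqrt{|w|^2+\delta^2}\bigr)\le\delta$, formula
\eqref{eig} gives $K_0\Xi=-A_1[w]-A_2[w^{(2)}]+O(\delta)$. Together with
\eqref{split} and \eqref{sig} this yields
\[
\mathcal A(\Phi+\lambda^{-1}\Xi)=(ZF)\circ Y+O(\delta)+O(\lambda\sigma^2)
+O_\delta(\sigma^2+\lambda^{-1}).
\]
The jumps of $\Phi+\lambda^{-1}\Xi$ are $O(\sigma)+O_\delta(\lambda^{-1})$, and
they occur at a rate $O(\lambda)$. Hence the martingale in Dynkin's formula
for this function, stopped at $\tau\wedge\theta$, has second moment
$O_\delta(\lambda\sigma^2+\lambda^{-1})$. Apply Doob's inequality and
\eqref{scal}, letting first $\lambda\to\infty$ and then $\delta\to0$. Writing
$Y(t)=Y(q(t),\dot q(t))$, we obtain
\[
\sup_{t\le\tau\wedge\theta}\Bigl|F(Y(t))-F(Y(0))-\int_0^tZF(Y(t'))\,dt'\Bigr|\to0
\quad\text{in probability.}
\]

Now embed $D\times\R$ in a Euclidean space and take for $F$ the coordinate
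functions. The field $Z$ is Lipschitz on compact sets, so Gronwall's inequality
gives the convergence on $[0,\tau\wedge\theta]$. Since $\partial N$ is at a
positive distance from $\bar q([0,\tau])$, it follows that
$\Prob(\theta\le\tau)\to0$.
\end{proof}

Consider a path on $[0,\tau]$ with reflection times $0<t_1<\dots<t_r<\tau$ and
normals $\nu_i$. Call it \emph{simple} if $\la\dot q(t_i-0),\nu_i\ra\ne0$ and
$q(t)\ne q(t_i)$ for all $i$ and all $t\ne t_i$. The arc between $t_i$ and
$t_{i+1}$, where $t_0=0$ and $t_{r+1}=\tau$, is its $i$th \emph{flight}.

\begin{lemma}[absence of returns]\label{l2}
The probability that the random path is simple tends to $1$ as
$\lambda\to\infty$.
\end{lemma}

\begin{proof}
In coordinates, a free motion has the form $q+sv+O(s^2)$ with a smooth
remainder. Hence there is $s_0>0$ with two properties. A free motion starting
in $\mathcal E$ is injective on $[0,s_0]$. For fixed $q\in N$, its position at
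time $s\in(0,s_0)$ is a local diffeomorphism of the variables $(v,s)$, where $v$
runs over the sphere of energy~$h$.

By Jensen's inequality applied to $\nu_0$,
\[
\E|\la v,\nu\ra|\ge\tfrac12\E|\la v,\nu_0+\sigma\zeta\ra|\ge
\tfrac\sigma2\,\E|\la v,\zeta\ra| .
\]
So the total reflection rate on $\mathcal E$ is at least a positive constant
times $\lambda\sigma$. Divide $[0,\tau]$ into equal intervals shorter than
$s_0/2$. By \eqref{scal} and Lemma~\ref{l1}, with probability tending to~$1$ we
have $\theta>\tau$ and each interval contains a reflection. All flights are
then shorter than $s_0$. We show that on this event the path is almost surely
simple.

Almost surely the reflections are finite in number, transversal, and not at
the times $0$ or $\tau$. The map $\nu\mapsto S_\nu v$ between spheres is a local
diffeomorphism where $\la v,\nu\ra\ne0$. Therefore, given the past, the time of
the next reflection and the direction of the reflected velocity have an
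absolutely continuous joint law. Each flight is injective, so $q(t_i)$ occurs
on the flights $i-1$ and $i$ only at the time $t_i$. It remains to consider
the earlier and the later flights.

\emph{Earlier flights.} Let $i\ge2$, and condition on the curve $q$ up to the
time $t_{i-1}$. The pair $(\dot q(t_{i-1}+0),\,t_i-t_{i-1})$ has an absolutely
continuous law. By the choice of $s_0$, so has $q(t_i)$ on our event. Hence
$q(t_i)$ almost surely misses the null set $q([0,t_{i-1}])$.

\emph{Later flights.} Let $l>i$, and condition on the process up to and
including the reflection $l-1$. This determines the point $y=q(t_i)$ and the
free arc $\gamma(t)$ along which the flight $l-1$ proceeds. The state just after
the $l$th reflection has an absolutely continuous law on the $n$-dimensional
manifold
\[
\Sigma=\{(\gamma(t),v)\in\mathcal E:\ t_{l-1}<t<t_{l-1}+s_0,\
\gamma(t)\in\operatorname{int}N\}.
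\]
If the flight $l$ passes through $y$, this state lies in the union $L_y$ of
the free phase trajectories of energy $h$ that pass over $y$. The set $L_y$ is
the flow-out of an isotropic sphere in an energy level, and $X$ is transversal
to this sphere because $V(y)<h$. So $L_y$ is an immersed Lagrangian manifold,
and is a countable union of embedded pieces.

Suppose that one piece meets $\Sigma$ in a set of positive measure in $\Sigma$.
At the density points of that set the tangent spaces coincide, so the
symplectic form vanishes on $\Sigma$ there. But the form $p\,dq$ restricts to
$\Sigma$ as $\la v,\dot\gamma(t)\ra\,dt$. Its differential $d\la v,\dot\gamma\ra\wedge dt$
vanishes only where $v$ is parallel to $\dot\gamma$, which is a null subset of
$\Sigma$. This contradiction shows that the flight $l$ almost surely misses~$y$.
\end{proof}

\bigskip

We pass to fixed mirrors, keeping $\lambda$ and $\psi$ constant. Write
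$\psi=\sum_a\psi_a$ as a finite sum of smooth nonnegative functions with compact
supports in coordinate charts. A \emph{mirror} $(a,c,\xi)$ of small radius
$\ell$ is the disk
\[
\{q:\ \xi\cdot(q-c)=0,\ \|q-c\|\le\ell\}
\]
in the chart $a$. Here $\|\cdot\|$ is the Euclidean norm and $\xi$ is a
covector with $\|\xi\|=1$. In the kinetic metric, the unit normal to the mirror
at $q$ is $\nu=\xi^\sharp/|\xi|_q$.

The map $\xi\mapsto\nu$ is a diffeomorphism of spheres. So there are continuous
functions $\rho_a(q,\xi)\ge0$, compactly supported in the charts, such that it
carries $\rho_a|\xi|_q\,d\xi$ to $\lambda\psi_a(q)\pi_q(d\nu)$. The random path
can then be described as follows: a reflection with the label $(a,\xi)$ occurs
at the rate $\rho_a(q,\xi)|\xi\cdot\dot q|\,d\xi$. Denote the total rate by
$\Gamma(q,\dot q)$. A path on $[0,\tau]$ is determined by its data
$\alpha=(t_i,a_i,\xi_i)_{i\le r}$, which have the probability density
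\begin{equation}\label{dens}
\exp\Bigl(-\int_0^\tau\Gamma(q,\dot q)\,dt\Bigr)
\prod_{i=1}^r\rho_{a_i}(q(t_i),\xi_i)\,|\xi_i\cdot\dot q(t_i-0)| .
\end{equation}

Let the mirrors form a Poisson process with the finite intensity measure
\[
\Lambda_\ell=\sum_a\frac{\rho_a(c,\xi)\,dc\,d\xi}{b_{n-1}\ell^{n-1}},
\]
where $b_{n-1}$ is the volume of the unit ball in $\R^{n-1}$. The
\emph{billiard trajectory} moves freely and is reflected elastically by the
mirrors. It is \emph{regular} on $[0,\tau]$ if it meets the mirrors at only
finitely many times, all in $(0,\tau)$, and each time transversally, at an
interior point of exactly one mirror.

\begin{lemma}[fixed mirrors]\label{l3}
Let $G$ be a measurable set of simple paths on $[0,\tau]$ that start at $x$. Then
\[
\liminf_{\ell\to0}\Prob(\text{the billiard trajectory is regular and belongs to }G)
\ge\Prob(\text{the random path belongs to }G).
\]
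\end{lemma}

\begin{proof}
Let $G_\ell\subset G$ consist of the paths $\alpha$ such that, for each $i$, the
disk $(a_i,q(t_i),\xi_i)$ of radius $2\ell$ meets the path only at the time
$t_i$. By transversality and simplicity, $G_\ell$ increases to $G$ as $\ell$
decreases to zero.

Take $\alpha\in G_\ell$ and vectors $\eta_i$ with $\xi_i\cdot\eta_i=0$,
$\|\eta_i\|<1$. Form $r$ mirrors $(a_i,c_i,\xi_i)$ of radius $\ell$ with the
centres $c_i=q(t_i)-\ell\eta_i$. The billiard trajectory for these mirrors is
exactly $\alpha$. Hence the map from $(\alpha,\eta)$ to the ordered list of
mirrors is injective. Its Jacobian matrix is block triangular, and the absolute
value of its determinant is $\prod_i\ell^{n-1}|\xi_i\cdot\dot q(t_i-0)|$.

Suppose that the Poisson configuration contains these $r$ mirrors and that none
of its other mirrors meets the path. Then its billiard trajectory is regular and
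equals $\alpha$. For a given configuration this can happen for at most one
ordered list. We use the Mecke formula~\cite{LP}: for a Poisson process $\Pi$ with
intensity $\Lambda$ and for $f\ge0$, the expected sum of
$f(z_1,\dots,z_r,\Pi\setminus\{z_1,\dots,z_r\})$ over ordered lists of distinct
points of $\Pi$ is $\int\E f(z,\Pi)\,\Lambda^r(dz)$. It bounds the probability in
question from below by
\begin{equation}\label{low}
\int_{G_\ell}d\alpha\int d\eta\;e^{-\Lambda_\ell(M_\alpha)}
\prod_{i=1}^r\rho_{a_i}(q(t_i)-\ell\eta_i,\xi_i)\,|\xi_i\cdot\dot q(t_i-0)| .
\end{equation}
Here $d\alpha$ includes summation over $r$ and the $a_i$, $d\eta$ is the
normalized measure on the unit balls, and $M_\alpha$ is the set of mirrors that
meet the path.

Every mirror in $M_\alpha$ has a centre of the form $q(t)-\ell\eta$. By the area
formula,
\[
\Lambda_\ell(M_\alpha)\le\sum_a\int dt\int d\xi\int d\eta\;
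\rho_a(q(t)-\ell\eta,\xi)\,|\xi\cdot\dot q(t)|,
\]
where $t$ runs over the times in $[0,\tau]$ at which the path is in the chart
$a$. The right-hand side tends to $\int_0^\tau\Gamma\,dt$. By Fatou's lemma, the
lower limit of \eqref{low} is at least the integral of \eqref{dens} over~$G$.
\end{proof}

The \emph{graph} of a path with reflections will mean the compact set of points
$(t,q(t),v)$, where $v$ runs over the segment joining $\dot q(t-0)$ to $\dot
q(t+0)$.

\begin{lemma}[smoothing]\label{l4}
Let a finite set of mirrors and a number $U_*>0$ be given. There are smooth
functions $0\le U^\delta\le U_*$, whose compact supports shrink to the union of the
mirrors as $\delta\to0$, with the following property. Take any regular billiard
trajectory on $[0,\tau]$ such that
\begin{equation}\label{height}
\tfrac12\la\dot q(t_i-0),\nu_i\ra^2<U_*\quad\text{for all }i .
\end{equation}
Then for all sufficiently small $\delta$ the solution of \eqref{ham} with
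$U=U^\delta$ and the same initial condition exists on $[0,\tau]$, and its graph
lies in any prescribed neighbourhood of the graph of the billiard trajectory.
\end{lemma}

\begin{proof}
Extend each mirror to a slightly larger disk. Near it take coordinates $(y,z)$,
where $y$ is the foot of the perpendicular and $z$ is the signed distance in the
kinetic metric. Then $T=\frac12\dot z^2+\frac12g_{kl}(y,z)\dot y^k\dot y^l$. Let
$\beta$ be a smooth even function with $\beta(0)=1$, $\beta'<0$ on $(0,1)$ and
$\beta=0$ on $[1,\infty)$. Let $\chi_\delta(y)\in[0,1]$ be smooth, equal to $1$ on
the mirror and supported in its $\delta$-neighbourhood. Put
\[
U^\delta=U_*\Bigl(1-\prod_{\text{mirrors}}\bigl(1-\beta(z/\delta)\chi_\delta(y)\bigr)\Bigr).
\]

Away from its reflections, the billiard trajectory stays at a positive distance
from the mirrors. In a fixed neighbourhood of a reflection point we have
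$U^\delta=U_*\beta(z/\delta)$ for small $\delta$. Velocities are bounded by
conservation of energy. In the variables $\hat z=z/\delta$ and $\hat t=t/\delta$ the
equations in the layer $|z|\le\delta$ become
\[
\frac{d^2\hat z}{d\hat t^{\,2}}=-U_*\beta'(\hat z)+O(\delta),\qquad\ddot y=O(1).
\]
For $\delta=0$, a solution that enters the layer with a nonzero speed
satisfying \eqref{height} turns back at a point where $\beta'\ne0$. It leaves in
finite time with the opposite velocity. By continuous dependence, the true
solution spends a time $O(\delta)$ in the layer. During that time $\dot y$ changes by
$O(\delta)$, while $\dot z$ passes to the opposite value, staying between these two
values up to $o(1)$. The lemma follows by induction on the number of reflections.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $x$ range over $D$ for Theorem~\ref{t1} and over $TQ$ for
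Theorem~\ref{t2}. The admissible pairs $(x,\tau)$ form an open set. Take on it a
probability measure $\mu$ equivalent to Lebesgue measure, and fix a Riemannian
distance on $D$ and a small $\varepsilon>0$.

Call a path \emph{$\varepsilon$-close} if every point $(t,q,v)$ of its graph satisfies
\[
\dist\bigl((q,Pv),(\bar q(t),\bar u(t))\bigr)<\varepsilon .
\]
For Theorem~\ref{t1} we require in addition that $|v-Pv|<\varepsilon$ on the graph,
and that $|\la\dot q(t_i-0),\nu_i\ra|<\varepsilon$ at each reflection. The parameters
are chosen in the following order.

\emph{The cutoff.} Choose $\psi$ so that $\psi=1$ near $\bar q([0,\tau])$ for a
set of pairs of measure greater than $1-\varepsilon$.

\emph{The density.} For each such pair, the random path is simple and
$\varepsilon$-close with probability tending to~$1$. This follows from
Lemmas~\ref{l1} and~\ref{l2}, because the jumps of $Pv$ are $O(\sigma)$, because
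$|\la v,\nu\ra|\le|w|+2\sigma|v|$, and because $\bar W\equiv0$ for $x\in D$. By
dominated convergence we can fix $\lambda$ so that the $\mu$-average of this
probability exceeds $1-\varepsilon$.

\emph{The mirrors.} By Lemma~\ref{l3} and Fatou's lemma, for small $\ell$ the
$\mu$-average of the probability that the billiard trajectory is regular and
$\varepsilon$-close also exceeds $1-\varepsilon$. By Fubini's theorem there is one finite
set of mirrors for which the pairs with this property have measure greater than
$1-\varepsilon$.

\emph{The height.} For Theorem~\ref{t1} put $U_*=\varepsilon^2$, so that \eqref{height}
holds for all these pairs. For Theorem~\ref{t2} take $U_*$ so large that it
holds for a subset of them whose measure is still greater than $1-\varepsilon$.

\emph{The thickness.} Closeness of a compact graph is an open condition. By
Lemma~\ref{l4} we can choose $\delta$ so that the solution of \eqref{ham} with
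$U=U^\delta$ is $\varepsilon$-close for a set of pairs of measure greater than
$1-\varepsilon$, and so that $\operatorname{vol}(\operatorname{supp}U^\delta)<\varepsilon$.

Let $U_j$ be the potential obtained for $\varepsilon=2^{-j}$. By the Borel--Cantelli
lemma, the required convergence on $[0,\tau]$ holds for almost every admissible
pair. Thus for almost every $x$ it holds for almost every admissible $\tau$, and
hence for all admissible $\tau$.

It remains to see that, for almost every $x$, each $\tau>0$ in the interval of
existence is admissible. Recall that $h-V(\bar q)=\frac12|\bar u|^2+\bar W$. If
$x\notin D$, then $\bar W(t)>0$ for all $t$, since the equation for $W$ is linear and
homogeneous. If $x\in D$, admissibility fails only when the solution of
\eqref{nh} comes to rest. Such $x$ lie in a smooth image of an open subset of
$Q\times\R$. This is a null set, because $\dim D=2n-m>n+1$. Negative times are
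covered by the reversal $v\mapsto-v$.
\end{proof}

The law of the mirrors does not involve $V$. One may therefore include in $\mu$
an index running over any countable family of potentials $V$. The same sequence
$U_j$ then realizes the constraint for all of these applied forces at once.

\bigskip

We turn to the exceptional motions. They are supplied by the principle of least
action, much as in Poincar\'e's discussion of the sphere that never takes the
best path from one position to another.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $x_*\in D$ and $R(x_*)\ne0$. Near the base point of $x_*$ choose coordinates
$(y,z)$ in which the leaves of $D^\perp$ are $y=\mathrm{const}$. Let $\mathcal B$ be
a closed coordinate ball about this point, and $O\subset D$ a small neighbourhood of
$x_*$. For $x=(q_0,v_0)\in O$ the covector $\la v_0,\cdot\ra$ annihilates $D^\perp$,
so it equals $p\cdot dy$ for some $p$. The function $S_x=p\cdot y$ then satisfies
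\[
\grad S_x\in D\ \text{ on }\mathcal B,\qquad\grad S_x(q_0)=v_0 .
\]

Denote the free motion by $q^0(t;x)$. There is $\tau_0>0$ such that the
following holds for $x\in O$ and $0<\tau\le\tau_0$. First, $\bar q(\tau;x)\ne q^0(\tau;x)$,
since in coordinates their difference is $\frac12\tau^2R(x)+O(\tau^3)$. Second,
the map $q\mapsto q^0(\tau;(q,\grad S_x(q)))$ is injective on $\mathcal B$, since it is
$C^1$-close to the identity.

Take $j$ so large that $|U_j|\le1$ on $\mathcal B$. Minimize
\[
I_j(\gamma)=S_x(\gamma(0))+\int_0^\tau\Bigl(\tfrac12|\dot\gamma|^2-V(\gamma)-U_j(\gamma)\Bigr)dt
\]
over the $H^1$ curves in $\mathcal B$ with $\gamma(\tau)=q^0(\tau;x)$. A minimizer
$\gamma_j$ exists by the direct method. Comparison with the constant curve shows that its
length $\mathcal L$ satisfies $\mathcal L^2\le C\tau(\tau+\mathcal L)$, with $C$
independent of $j$ and $x$. After decreasing $\tau_0$, the minimizer does not touch
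$\partial\mathcal B$. It therefore solves \eqref{ham} with $U=U_j$, and it satisfies the
transversality condition
\[
\dot\gamma_j(0)=\grad S_x(\gamma_j(0))\in D .
\]

The same is true of the functional $I$ with $U=0$. By the injectivity above, the
only minimizer of $I$ is the free motion from $x$. Since $I_j\to I$ uniformly,
$\gamma_j$ is a minimizing sequence for $I$, and so it converges uniformly to this
free motion. Thus the points $x_j=(\gamma_j(0),\dot\gamma_j(0))$ of $D$ satisfy
\[
x_j\to x,\qquad q_j(\tau;x_j)=q^0(\tau;x).
\]

Consequently, for each $k$ the open set
\[
\{x\in O:\ \dist(q_j(\tau;x),q^0(\tau;x))<1/k\ \text{ for some }j\ge k\}
\]
is dense in $O$. Intersect these sets over all $k$ and all rational
$\tau\in(0,\tau_0]$. For $x$ in the resulting residual set, $q^0(\tau;x)$ is a limit
point of the sequence $q_j(\tau;x)$ for every such $\tau$. So the sequence does not
converge to $\bar q(\tau;x)$. Countably many neighbourhoods $O$ cover the set
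$\{R\ne0\}$, which completes the proof.
\end{proof}

\bigskip

Let us explain how these results agree with Kozlov's obstruction. Let $\Omega$ be
the volume on $D$ given by the Riemannian volumes on $Q$ and on the fibres. The
divergence of the field \eqref{nh} is
\begin{equation}\label{div}
\operatorname{div}_\Omega=-\la H,u\ra .
\end{equation}
This formula is known; see the work of I.\,Kupka and W.\,M.\,Oliva~\cite{KO} and
also~\cite{KbO}. To check it, write $u=\sum u^iE_i$ in an orthonormal frame of
$D$. Then $\dot u^i=-\sum_ku^k\la\nabla_uE_k,E_i\ra-E_iV$, and the divergence equals
\[
\sum_ku^k\Bigl(\operatorname{div}E_k-\sum_i\la\nabla_{E_i}E_k,E_i\ra\Bigr)
=\sum_{k,\alpha}u^k\la\nabla_{e_\alpha}E_k,e_\alpha\ra=-\la H,u\ra .
\]
Comparing \eqref{div} with the last equation in \eqref{lim}, we see that the
transverse volume $W^{m/2}$ grows at exactly the rate at which the nonholonomic
flow contracts $\Omega$. The constraint manifold can thus carry attractors
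without any conflict with Liouville's theorem.

\begin{corollary}
Let $\varphi$ be a smooth function on $Q$. The measure $e^\varphi\Omega$ is invariant
for \eqref{nh} if and only if $We^{-2\varphi/m}$ is a first integral of
\eqref{lim}. In that case, on the level $We^{-2\varphi/m}=C$, the limit motion of
Theorem~\ref{t2} is the nonholonomic motion with the potential
$V+Ce^{2\varphi/m}$.
\end{corollary}

\begin{proof}
By \eqref{div} and \eqref{lim}, each of the two conditions is equivalent to
$H=P\grad\varphi$. Then $\frac{2W}mH=P\grad(Ce^{2\varphi/m})$.
\end{proof}

When there is no invariant measure, the transverse energy can change the motion
qualitatively. Take a Chaplygin sleigh of unit mass, with the centre of mass at a
distance $a>0$ from the blade and with the moment of inertia $J$ about the point of
contact. Let $v$ and $\omega$ be its longitudinal and angular velocities, so that
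$|u|^2=v^2+J\omega^2$. The classical equations are $\dot v=a\omega^2$,
$J\dot\omega=-av\omega$, and all their solutions tend to straight-line motions.
Formula \eqref{div} gives $\la H,u\ra=av/J$, and \eqref{lim} becomes
\[
\dot v=a\omega^2-\frac{2a}JW,\qquad\dot\omega=-\frac aJv\omega,\qquad\dot W=\frac{2a}JvW .
\]
The quantity $C=W\omega^2$ is conserved. For $C>0$ the variable $\xi=\ln|\omega|$ obeys
\[
\ddot\xi=-\frac{a^2}J\Bigl(e^{2\xi}-\frac{2C}Je^{-2\xi}\Bigr),
\]
which describes oscillations in a potential well. So for any positive transverse
energy and $\omega\ne0$ the velocities are periodic, and the mean of $v$ is zero. This
is a deterministic counterpart of the observation in~\cite{JBR} that thermal
fluctuations in the constraint remove the mean drift of the sleigh.

In conclusion, we indicate the limits of what has been proved. The potentials are
obtained by a probabilistic argument, with no rate of convergence, and they are
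not offered as a model of an actual contact. The convergence concerns finite time
intervals. We do not know whether Theorem~\ref{t3} remains true when $D^\perp$ is
nonintegrable. Within these limits, the nonholonomic equations need no
irreversible process behind them: almost all of their solutions are limits of
motions that obey Hamilton's principle.

\end{document}
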